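\documentclass[11pt,twoside,reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\be}{\begin{equation} \label}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}
\title[Oscillatory blow-up in bounded domains]
{Oscillatory and arbitrarily fast blow-up for semilinear heat equations in bounded domains}
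\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quittner and Souplet recently found positive solutions of the supercritical equation $u_t-\Delta u=u^p$ in $\R^n$ whose sup norm blows up with arbitrarily large oscillations. Their solutions blow up at space infinity, and they left open whether such behavior is possible in a bounded domain.

We show that it is, for $p=7/3$, $3$ and $5$, in every dimension in which these powers are supercritical. Moreover, for each $p=(k+2)/(k-2)$ with integer $3\le k\le n-1$, we obtain solutions in bounded domains whose sup norm is not eventually monotone and exceeds any prescribed blow-up rate at all times. The domains are arbitrarily small smooth perturbations of a convex domain, and the solutions remain bounded in $H^1$.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^n$ be a domain of class $C^\infty$ and let $p>1$. This paper is concerned with the problem
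\be{eqE}
\begin{cases}
u_t-\Delta u=u^p,&x\in\Omega,\ t>0,\\
u=0,&x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),&x\in\Omega,
\end{cases}
\ee
with $0\le u_0\in L^\infty(\Omega)$. We write $T$ for the maximal existence time of the classical solution and set
$$U(t):=\|u(\cdot,t)\|_\infty,\qquad p_S(m):=\frac{m+2}{m-2}\quad(m\ge3).$$
If $T<\infty$, then $U(t)\to\infty$ as $t\to T$. Blow-up is of type I if $(T-t)^{1/(p-1)}U(t)$ stays bounded, and of type II otherwise. See \cite{QS} for the general theory.

\section{Oscillation of the sup norm in bounded domains}
\subsection{Main results}
Quittner and Souplet \cite{QS26} asked whether $U$ has to be nondecreasing near a finite blow-up time. They proved that this is so if $p<p_S(n)$. For $\Omega=\R^n$ and $p>p_S(n)$, they constructed solutions for which $U$ falls below fixed levels $N_i$ between peaks of arbitrarily prescribed heights $M_i$ \cite[Theorem~2.1]{QS26}. Each peak is produced by a separate piece of the initial data, and these pieces escape to space infinity. The following question was left open in \cite[Section~2.1]{QS26}:
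\be{question}
\hbox{Can such oscillatory blow-up occur in a bounded domain ?}
\ee
Our first result gives a positive answer, with the same inequalities as in \cite{QS26}.

\begin{theorem}\label{thmOsc}
Let $p\in\{7/3,3,5\}$ and $p>p_S(n)$, that is, $n\ge6$, $n\ge5$ and $n\ge4$, respectively. There is an increasing sequence $N_i\to\infty$ such that, whenever $M_i>N_i$ for all $i\ge1$, one can find a smooth bounded domain $\Omega\subset\R^n$, initial data $0\le u_0\in C_c^\infty(\Omega)$ and an increasing sequence $t_i\to T<\infty$ for which
\be{osc}
U(t_{2i})<N_i<M_i<U(t_{2i-1})<M_i+1,\qquad i\ge1.
\ee
\end{theorem}

The construction applies to all the Sobolev exponents of lower dimensions. It also shows that there is no general upper bound for the blow-up rate in bounded domains.

\begin{theorem}\label{thmFast}
Let $p=p_S(k)$ for an integer $k$ with $3\le k\le n-1$, and let $\Phi:(0,\infty)\to(0,\infty)$ be increasing. There exist a smooth bounded domain $\Omega\subset\R^n$ and $0\le u_0\in C_c^\infty(\Omega)$ such that $T<\infty$ and:

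\smallskip
(i) $U(t)\ge\Phi\big(1/(T-t)\big)$ for all $t\in[0,T)$;

\smallskip
(ii) $U$ is not monotone on any interval $(t_0,T)$;

\smallskip
(iii) $\sup_{t<T}\|u(t)\|_{H^1(\Omega)}<\infty$, and the blow-up set is an $(n-k)$-dimensional sphere contained in $\partial\Omega$.

\smallskip
\noindent The domain $\Omega$ can be taken in any $C^\infty$-neighborhood of a fixed smooth bounded convex domain $\Omega_0$. If $k\le5$, all these properties can be achieved by the solutions in Theorem~\ref{thmOsc}, with $\{N_i\}$ depending on $\Phi$ and on the neighborhood.
\end{theorem}

The closest earlier result in a bounded domain is due to del Pino, Musso and Wei \cite{DMW}. For $n\ge7$ and $p=p_S(n-1)$, they constructed a solution which concentrates along a shrinking circle and blows up when this circle hits the boundary transversally. For $p=3$ and $n\ge5$, del Pino, Musso, Wei and Zhou \cite{DMWZ} let an $(n-4)$-dimensional sphere collapse to an interior point. The rates in these works are at most polynomial, as are those of the radial type II solutions going back to \cite{HV}. To our knowledge, faster rates for positive solutions of \eqref{eqE} were known only for blow-up at space infinity, and only along a sequence of times \cite[Corollary~2.1]{QS26}.

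\subsection{Discussion and remarks.}

\begin{remark}\rm {\bf (Consequences)}
Taking $M_i=(i+1)N_i$ in Theorem~\ref{thmOsc}, we obtain
$$\liminf_{t\to T}\frac{U(t)}{\sup_{s\le t}U(s)}=0.$$
Theorem~\ref{thmFast}(ii) shows that property (P) of \cite{QS26}, namely that $U$ is nondecreasing once it is large enough, can fail for blow-up solutions in bounded domains. The counter-examples in bounded domains given in \cite{QS26} are global solutions.
\qed\end{remark}

\begin{remark}\rm {\bf (What remains open)}
The theorem of \cite{QS26} covers every $p>p_S(n)$, and we do not obtain its analogue in this whole range. Our method needs $2(p+1)/(p-1)$ to be an integer, which is also necessary for the concentration of energy studied in \cite[Part~1]{WW}. For $k\ge6$ we prove the loss of monotonicity, but not \eqref{osc}. Question \eqref{question} remains open for the other supercritical powers, for $n=3$, and for convex domains. Note also that our domains depend on $\{M_i\}$ and $\Phi$.
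\qed\end{remark}

\begin{remark}\rm {\bf (Origin of the tools)}
The reduction to a critical equation with a drift, and the resulting motion of the concentration set, are as in \cite{DMW,DMWZ}. Modulation near a bubble and its control by the dissipation are standard; cf.~\cite{CMR}. The corrected second moment of the energy in Section~\ref{SecMotion} was used by Miura, Takahashi and Zhou \cite{MTZ}, following Waldron \cite{Wa}, to exclude type II blow-up for the critical equation in $\R^n$, $n\ge7$. Here we exploit the sign of its boundary term. That positivity obstructs interior bubbling for the critical equation is known for radially decreasing solutions \cite{FHV} and in dimensions at least $7$ \cite{WW}. The version that we need is proved in Section~\ref{SecScale}.
\qed\end{remark}

\subsection{Sketch of proof of Theorems~\ref{thmOsc} and \ref{thmFast}.}
The solution concentrates in a tube of thickness $\lambda(t)$ around a shrinking sphere, and $U\asymp\lambda^{-(k-2)/2}$. The sphere moves parallel to an almost flat part of $\partial\Omega$, at a height $d(t)\gg\lambda(t)$. This part of the boundary carries infinitely many ridges, separated by valleys whose depths decrease rapidly.

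$\bullet$ The boundary hardly deflects the sphere, however small $d$ becomes. The height at which the sphere passes over a ridge can therefore be adjusted by raising or lowering that ridge. A very close passage forces a very high peak of $U$.

$\bullet$ Over a valley the tube thickens again. If $k\le5$, the positivity of $u$ yields a lower bound for $\lambda$ in terms of $d$ alone, whatever the height of the preceding peak. If $k\ge6$, the curvature of the sphere still makes $\lambda$ increase.

$\bullet$ The heights of all the ridges, and the unstable component of the initial data, are selected at once by a fixed point theorem.

Section~\ref{SecTrap} sets up the problem. The three points above are treated in Sections~\ref{SecMotion}, \ref{SecScale} and \ref{SecProof}, respectively.

\section{Solutions close to a bubble}\label{SecTrap}

From now on $p=p_S(k)$, $3\le k\le n-1$, $j:=n-k$ and $\alpha:=(k-2)/2$. We fix a smooth nonincreasing function $\eta$ with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$. The positive constants $c,C$ depend only on $n,p$ unless otherwise indicated. The number $\delta>0$ is small, and $o_\delta(1)$ denotes quantities which tend to $0$ with $\delta$, uniformly in all other parameters.

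\subsection{The domains.}
Write the points of $\R^n$ as $(z,x_2,\dots,x_k)$ with $z\in\R^{j+1}$, and set
$$x_1=|z|,\qquad x=(x_1,\dots,x_k),\qquad \tau(x)=(1-x_1^2)/(2j).$$
Fix a smooth bounded convex domain $\Omega_0$, invariant under rotations of $z$, with $B_2\cap\{x_k>0\}\subset\Omega_0\subset\{x_k>0\}$. A function $g\in C^\infty(\R)$ is called {\it admissible} if $g=0$ on $(-\infty,0]$ and $\|g\|_{C^3}\le\delta$. Let $\Omega_g$ be the image of $\Omega_0$ under $x_k\mapsto x_k+g(\tau(x))$, and let $\omega\subset\R^k$ be the corresponding set of points $x$. In $B_{1/2}(e_1)$ we have $\omega=\{h>0\}$, where
$$h(x):=x_k-g(\tau(x)).$$
For solutions depending only on $(x,t)$, the equation in $\Omega_g$ reads
\be{red}
u_t+V\cdot\nabla u=\Delta u+u^p,\qquad V(x):=-\frac j{x_1}e_1 .
\ee
Here and below, derivatives, norms and the $L^2$ product $\langle\cdot,\cdot\rangle$ refer to $\R^k$. Note that $V\cdot\nabla\tau=1$.

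To stay away from the axis we set $v:=(1-\eta(4x_1))u$, extended by zero outside $\omega$. Thus $v=u$ for $x_1\ge1/2$. We also set
$$G:=\Delta v+v^p\ \hbox{ in }\omega,\qquad D(t):=1+\|G(t)\|_{L^2(\omega)},\qquad e(v):=\frac{|\nabla v|^2}2-\frac{v^{p+1}}{p+1}.$$

\subsection{The bubble.}
Let $\gamma=(k(k-2))^{\alpha/2}$ and
$$Q_\lambda(y)=\gamma\lambda^\alpha(\lambda^2+|y|^2)^{-\alpha},\qquad L_\lambda=\Delta+pQ_\lambda^{p-1},\qquad \Lambda=\alpha+y\cdot\nabla .$$
We write $Q=Q_1$ and $L=L_1$. Then $\Delta Q+Q^p=0$ and $E_0:=\int e(Q)>0$. We use the following classical facts (see \cite{Rey,BE}, and also \cite{CMR,DMW}). The solutions of $Lf=0$ which are bounded, or belong to $\dot H^1$, are the linear combinations of $Z_0=\Lambda Q$ and $Z_l=\partial_lQ$, $1\le l\le k$. The quadratic form of $-L$ on $\dot H^1$ has Morse index one, and $LZ_-=\beta Z_-$ for some $\beta>0$ and some positive, exponentially decaying $Z_-$.

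Fix $Y_0,\dots,Y_k\in C_c^\infty(B_1)$ such that the matrix $(\langle Y_l,Z_m\rangle)$ is the identity, and consider the conditions
\be{orth}
\langle f,Y_l\rangle=0,\qquad 0\le l\le k.
\ee
Let $Y_-=\eta(|y|/A)Z_-$ with $A$ large. The above facts and the weak continuity of $f\mapsto\int Q^{p-1}f^2$ on $\dot H^1$ give
\be{coer1}
\int\big(|\nabla f|^2-pQ^{p-1}f^2\big)\ge c\|\nabla f\|_2^2-C\langle f,Y_-\rangle^2
\ee
for all $f\in\dot H^1$ satisfying \eqref{orth}, with $c,C$ independent of large $A$.

\begin{lemma}\label{lemH2}
If $f\in H^2(\R^k)$ satisfies \eqref{orth}, then
$$\|\nabla^2f\|_2+\|Q^{p-1}f\|_2\le C\|Lf\|_2.$$
\end{lemma}

\begin{proof}
Otherwise there is a sequence $f_m$ for which the left-hand side equals $1$ and $\|Lf_m\|_2\to0$. Hardy's inequality gives $\int|\nabla f_m|^2|y|^{-2}\le C$. Integrating along rays, we see that the mean of $f_m^2$ over $\partial B_r$ is at most $Cr$ for $r\ge1$. Hence $\int f_m^2(1+|y|)^{-6}\le C$ if $k\le4$. For $k\ge5$ this bound follows from Rellich's inequality.

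Since $Q^{p-1}\le C(1+|y|)^{-4}$, a subsequence satisfies $Q^{p-1}f_m\to Q^{p-1}f$ in $L^2$, where $Lf=0$. We have $f\ne0$ because $\|\nabla^2f_m\|_2=\|\Delta f_m\|_2$. Interior estimates give $|f|\le C(1+|y|)^{1/2}$, hence $|\Delta f|\le C(1+|y|)^{-7/2}$. Thus $f$ is the sum of a bounded Newtonian potential and a harmonic function of sublinear growth. So $f$ is bounded, and \eqref{orth} forces $f=0$, a contradiction.
\end{proof}

\subsection{The solutions.}
Fix $Y_*\in C_c^\infty(B_2\setminus\overline B_1)$ with $\langle Y_*,Z_-\rangle=1$. Given $d_0\in(0,\delta^2]$ and $a_0\in[-\delta,\delta]$, set $\xi_0=e_1+d_0e_k$ and
$$u_0(x)=\lambda_0^{-\alpha}(Q+\psi_0)\Big(\frac{x-\xi_0}{\lambda_0}\Big),\qquad
\psi_0=\big(\eta(4\lambda_0|y|/d_0)-1\big)Q+a_0Y_* .$$
Here $\lambda_0=\lambda_0(\delta,d_0)$ is fixed so small that the first term of $\psi_0$ vanishes in $B_{2A}$ and has $\dot H^1$ norm at most $\delta$. Then $0\le u_0\in C_c^\infty(\omega)$. We decompose the solution as
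\be{dec}
v(x,t)=\lambda^{-\alpha}\big(Q+\psi(t)\big)\Big(\frac{x-\xi}\lambda\Big),\qquad\hbox{with $\psi(t)$ satisfying \eqref{orth},}
\ee
where $\lambda=\lambda(t)$ and $\xi=\xi(t)$, and we set
$$a(t)=\langle\psi(t),Y_-\rangle,\qquad d(t)=h(\xi(t)),\qquad \ell(x,t)=\min\{\lambda+|x-\xi|,1/4\}.$$
At $t=0$ we have $(\lambda,\xi,a,d)=(\lambda_0,\xi_0,a_0,d_0)$.

\begin{proposition}\label{propTrap}
Let $A$ be large, $\delta$ small and $g$ admissible. Let $t^*$ be the smallest of $T$, $\delta^2$ and the first time when $|a|=\delta$. Then \eqref{dec} holds on $I:=[0,t^*]\cap[0,T)$ with $C^1$ functions $\lambda,\xi$, and on $I$ we have
\begin{gather}
\|\nabla\psi\|_2^2+\int_ID^2\,dt+\lambda+|\xi-e_1|\le C\delta^2,\qquad 0<\lambda\le o_\delta(1)\,d,\label{small}\\
|\dot\lambda|+|\dot\xi-V(\xi)|\le C\big(\lambda+\|G\|_{L^2(B_\lambda(\xi))}\big),\label{mod}\\
|\lambda(t)-\lambda(s)|+|\xi(t)-\xi(s)|\le C\delta|t-s|^{1/2},\label{hold}\\
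u+\ell|\nabla u|\le C\ell^{-\alpha},\qquad c\lambda^{-\alpha}\le U\le C\lambda^{-\alpha}.\label{point}
\end{gather}
Moreover, $a\dot a>0$ at $t^*$ if $t^*<T$ and $|a(t^*)|=\delta$.
\end{proposition}

\begin{proof}
By the implicit function theorem, \eqref{dec} persists as long as $\|\nabla\psi\|_2$ is small. Let $K$ be large, independently of $A$. We work on an initial time interval on which $t\le\delta^2$, $|a|\le\delta$ and
\be{boot}
\|\nabla\psi\|_2\le\delta^{1/2},\qquad\lambda+|\xi-e_1|\le\delta,\qquad u\le K\ell^{-\alpha},
\ee
and we show that none of the inequalities in \eqref{boot} can become an equality. In this proof $C$ may depend on $K$, but not on $A$.

If $d\le H\lambda$ for some $H>0$, then $v=0$ in the ball $B_\lambda(\xi-(H+2)\lambda e_k)$ for small $\delta$, so that $\|\psi\|_{p+1}\ge c(H)$. This proves $\lambda\le o_\delta(1)d$.

\smallskip
{\bf Step 1.} {\it Energy.}
In $\{x_1\le0.7\}$ we have $\ell=1/4$. Parabolic estimates in $\R^n$ thus bound $\nabla u$ in $\{x_1\le1/2\}$, and so $|v_t+V\cdot\nabla v-G|\le C$. Consequently
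$$\frac d{dt}\int e(v)=-\int Gv_t\le-\frac12\|G\|_2^2+C.$$
Initially $\int e(v)\le E_0+C\delta^2$. On the other hand, Taylor's formula and \eqref{coer1} give $\int e(v)\ge E_0+c\|\nabla\psi\|_2^2-C\delta^2$. Hence $\|\nabla\psi\|_2^2+\int D^2dt\le C\delta^2$.

\smallskip
{\bf Step 2.} {\it Modulation.}
In $B_{2A}$ the function $\tilde v=Q+\psi$ satisfies
\be{eqpsi}
\lambda^2\psi_t=\Delta\tilde v+\tilde v^p+\lambda\dot\lambda\,\Lambda\tilde v+\lambda\big(\dot\xi-V(\xi+\lambda y)\big)\cdot\nabla\tilde v .
\ee
Testing with the functions $Y_l$, we get
$$\lambda|\dot\lambda|+\lambda|\dot\xi-V(\xi)|\le C\lambda^2+C\sum_l|\langle\Delta\tilde v+\tilde v^p,Y_l\rangle|.$$
This gives \eqref{mod}, and also $\lambda|\dot\lambda|+\lambda|\dot\xi|\le C\delta$. Now Step~1 yields \eqref{hold}, hence $\lambda+|\xi-e_1|\le C\delta^2$.

\smallskip
{\bf Step 3.} {\it Pointwise bounds.}
Given $(x,t)$, let $\varrho=K^{-1/\alpha}\ell(x,t)$. By \eqref{hold} and \eqref{boot}, $u\le2^\alpha\varrho^{-\alpha}$ in the backward parabolic cylinder of radius $\varrho$ at $(x,t)$. Also $\ell^{\alpha+m}|\nabla^mu_0|$ is bounded independently of $K$ for $m\le2$. Local parabolic estimates in $\R^n$, up to the lateral boundary and the initial time, give $|\nabla u(t)|\le C_0\varrho^{-\alpha-1}$ in $B_{\varrho/2}(x)$. Here and in the next paragraph, $c_0,C_0$ are independent of $K$.

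Assume that $x_1\ge0.6$ and $u(x,t)\ge\frac14K\ell^{-\alpha}=\frac14\varrho^{-\alpha}$. Then the norm of $v(t)$ in $L^{p+1}(B_\varrho(x))$ is at least $c_0$. By \eqref{dec} it is at most $C_0/K+C\delta$, which is impossible for large $K$ and small $\delta$. So $u\le\frac14K\ell^{-\alpha}$ for $x_1\ge0.6$. In $\{x_1\le0.6\}$ the maximum principle then gives $u\le\frac14K4^\alpha+C\delta^2<K\ell^{-\alpha}$. This completes the improvement of \eqref{boot} and proves the upper bounds in \eqref{point}. The lower bound for $U$ follows from \eqref{dec}.

\smallskip
{\bf Step 4.} {\it The unstable mode.}
Test \eqref{eqpsi} with $Y_-$ and use $LZ_-=\beta Z_-$, $\langle Z_l,Z_-\rangle=0$ and Steps~1--2. We obtain
$$|\lambda^2\dot a-\beta a|\le\eps_A\delta+C\delta^{\min(2,p)},$$
where $\eps_A\to0$ as $A\to\infty$. The last assertion follows.
\end{proof}

\section{Motion of the bubble near the boundary}\label{SecMotion}

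We abbreviate $\tau(t):=\tau(\xi(t))$. The next result says that $\xi$ follows the flow of $V$, with an error which is small even compared with the relief of the boundary ahead of it.

\begin{proposition}\label{propMotion}
For $s<t$ in $I$ we have
\be{motion}
|\tau(t)-\tau(s)-(t-s)|+|\xi_k(t)-\xi_k(s)|\le o_\delta(1)\Big(d(s)+\int_{\tau(s)}^\infty|g'|\Big)
\ee
and
\be{back}
\tau(t)\ge\tau(s)-d(s).
\ee
\end{proposition}

\begin{proof}
Let $\rho=d(s)\le C\delta$, and let $q$ solve $\dot q=V(q)$, $q(s)=\xi(s)$. Let $s'$ be the first time when $|h(q)-\rho|=\rho/2$, with $s'=\infty$ if there is no such time in $I$. We claim that
\be{claim}
|\xi-q|\le o_\delta(1)\rho\qquad\hbox{on }[s,s']\cap I.
\ee
By continuity, it suffices to prove this while $|\xi-q|\le\rho$. Let $K$ be a new large constant and set
$$\mathcal A=\{K\rho\le|x-q|\le2K\rho\},\qquad
X=\int_{\mathcal A}\Big(|\nabla v|^2+v^{p+1}+\frac{v^2}{K^2\rho^2}\Big),$$
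$$S=\rho\int_{\partial\omega\cap B_{K\rho}(q)}|\nabla v|^2.$$
In Steps~1 and 2, $C$ is independent of $K$, and $\delta$ is small depending on $K$.

\smallskip
{\bf Step 1.} {\it A localized second moment.}
Define
$$\tilde\eta=\eta\Big(\frac{|x-q|}{K\rho}\Big),\qquad\varphi=-\int_{|x-q|}^\infty r\,\eta\Big(\frac r{K\rho}\Big)dr,\qquad
\cV=\int\varphi\,e(v)-\frac\alpha2\int\tilde\eta v^2 .$$
Then $\nabla\varphi=\tilde\eta\,(x-q)$ and $|\varphi|\le2K^2\rho^2\tilde\eta$. Let $\mathbf n$ be the outer normal. For every vector field $\Xi$ we have the Pohozaev identity
$$\int_\omega G\,\Xi\cdot\nabla v=\int_\omega\big(e(v)\dv\Xi-\nabla\Xi(\nabla v,\nabla v)\big)+\frac12\int_{\partial\omega}|\nabla v|^2\,\Xi\cdot\mathbf n .$$
We insert $v_t=G-V\cdot\nabla v$ in
$$\frac d{dt}\int\varphi e(v)=\int\varphi_te(v)-\int v_t(\varphi G+\nabla\varphi\cdot\nabla v)$$
and take $\Xi=\varphi V-\nabla\varphi$. This gives
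$$\begin{aligned}
\frac d{dt}\int\varphi e(v)={}&\int\big(\nabla^2\varphi(\nabla v,\nabla v)-e(v)\Delta\varphi\big)
+\frac12\int_{\partial\omega}|\nabla v|^2(\varphi V-\nabla\varphi)\cdot\mathbf n\\
&+\int\big(\varphi_t+\dv(\varphi V)\big)e(v)-\int\varphi\big(G^2+\nabla V(\nabla v,\nabla v)\big).
\end{aligned}$$
Moreover,
$$\frac12\frac d{dt}\int\tilde\eta v^2=-\int\tilde\eta\big(|\nabla v|^2-v^{p+1}\big)-\int v\nabla v\cdot\nabla\tilde\eta+\frac12\int\big(\tilde\eta_t+\dv(\tilde\eta V)\big)v^2.$$
In $B_{K\rho}(q)$ we have $\nabla^2\varphi(\nabla v,\nabla v)-e(v)\Delta\varphi=-\alpha(|\nabla v|^2-v^{p+1})$. So the first integrals in these two formulas cancel in $\dot\cV$, except on $\mathcal A$. Since $\dot q=V(q)$,
$$|\varphi_t+\dv(\varphi V)|\le CK^2\rho^2,\qquad|\tilde\eta_t+\dv(\tilde\eta V)|\le C,$$
and $\int_{B_{2K\rho}(q)}v^2\le CK^2\rho^2$ by H\"older's inequality. On $\partial\omega\cap B_{2K\rho}(q)$ we have $(x-q)\cdot\mathbf n\ge h(q)-CK\delta\rho\ge\rho/4$, hence $(\varphi V-\nabla\varphi)\cdot\mathbf n\le-\rho\tilde\eta/8$. Altogether,
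\be{vir}
\dot\cV\le CK^2\rho^2D^2+CX-S/16 .
\ee

{\bf Step 2.} {\it Control of the annulus by the boundary flux.} We show that
\be{ann}
X\le CK^2\rho^2D^2+CK^{-2}S .
\ee
Fix the time, move the origin to the point $q-h(q)e_k\in\partial\omega$, and rescale so that $\rho=1$. Then $\xi\in B_3$, so that $\|v\|_{L^{p+1}(|x|>4)}=o_\delta(1)$ by \eqref{small}. Hardy's inequality in a half-space, with pole on the boundary, has the constant $k^2/4>2$. Flattening the boundary, we deduce
$$\int|\nabla f|^2\ge2\int f^2|x|^{-2},\qquad f\in H_0^1(\omega).$$
Let $\zeta_1=1-\eta(|x|-3)$ and $m=\zeta_1^k\min\{K^{-2}|x|,|x|^{-1}\}$. Then
$$|\nabla m|^2\le\tfrac32m^2|x|^{-2}+CK^{-4}\zeta_1^{2k-2}\mathbf 1_{B_5},$$
and
$$\int|\nabla(mv)|^2=\int v^2|\nabla m|^2+\int v^{p-1}(mv)^2-\int Gm^2v .$$
The inequalities of Hardy and Sobolev, together with $m\le|x|^{-1}$, yield
$$\|\nabla(mv)\|_2\le C\|G\|_2+CK^{-2}\|\zeta_1^{k-1}v\|_{L^2(B_5)}.$$
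For any function $0\le\zeta\le1$, H\"older's inequality gives
\be{interp}
\|\zeta^{k-1}f\|_2\le\|\zeta^kf\|_{p+1}^{k/(k+2)}\|f\|_1^{2/(k+2)}.
\ee
We use this in $B_5$, where $K^{-2}\zeta_1^k\le m$. By Young's inequality,
$$\|\nabla(mv)\|_2\le C\|G\|_2+CK^{-2}\|v\|_{L^1(B_5)}.$$
Since $m\asymp K^{-1}$ on $\mathcal A$, it follows that $X\le CK^2\|G\|_2^2+CK^{-2}\|v\|^2_{L^1(B_5)}$.

Next let $\Psi=(|x+e_k|^{2-k}-7^{2-k})_+^2\in C^{1,1}(\overline\omega)$. We have $\Delta\Psi\ge0$ in $\omega$, and $\Delta\Psi\ge c$ in $\omega\cap B_5$. As $v\ge0$ and $\Delta v\le G$,
$$c\|v\|_{L^1(B_5)}\le\int_\omega\Psi\Delta v-\int_{\partial\omega}\Psi\partial_{\mathbf n}v\le C\|G\|_2+CS^{1/2}.$$
Scaling back, we obtain \eqref{ann}.

\smallskip
{\bf Step 3.} {\it Proof of \eqref{claim}.}
We fix $K$ so large that \eqref{vir} and \eqref{ann} imply $\dot\cV\le C\rho^2D^2$. Then $\cV(t)-\cV(s)\le C\delta^2\rho^2$. By \eqref{dec}, \eqref{small} and $d\le3\rho$, we have $\cV=E_0\varphi(\xi)+o_\delta(1)\rho^2$. Therefore
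$$\tfrac12E_0|\xi(t)-q(t)|^2=\cV(t)-\cV(s)+o_\delta(1)\rho^2\le o_\delta(1)\rho^2.$$

{\bf Step 4.} {\it Iteration.}
Set $s_0=s$, $s_{m+1}=s_m'$ and $\rho_m=d(s_m)$. Since $|\frac d{dt}h(q)|\le\delta$, we have $s_{m+1}-s_m\ge\rho_m/(2\delta)$. So $t$ is reached after finitely many steps. If $s_{m+1}\le t$, then \eqref{claim} shows that
$$\tau(s_{m+1})-\tau(s_m)\ge\rho_m,\quad|g(\tau(s_{m+1}))-g(\tau(s_m))|\ge\rho_m/4,\quad\rho_{m+1}\le2\rho_m .$$
Hence $\sum_{s_m\le t}\rho_m\le d(s)+8\int_{\tau(s)}^\infty|g'|$. The quantities $\tau(q)-t$ and $q_k$ are constant along the flow of $V$, so \eqref{motion} follows by adding the errors in \eqref{claim}. During the last, incomplete step, $\tau$ decreases by at most $o_\delta(1)\rho_m$. This is less than $d(s)$ if $m=0$, and less than the increase in the preceding step if $m\ge1$. This proves \eqref{back}.
\end{proof}

\section{Scale of the bubble away from the boundary}\label{SecScale}

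\begin{proposition}\label{propScale}
Let $\delta$ be small and fix $d_0$. For every $\sigma>0$ there is $\lambda_\sigma>0$, independent of $g$ and $a_0$, with the following properties.

\smallskip
(i) If $k\le5$, $t_0\in I$ and $d(t_0)\ge\sigma$, then $\lambda(t_0)\ge\lambda_\sigma$.

\smallskip
(ii) If $k\ge6$, $J=[t_0,t_0+\sigma]\subset I$, $d\ge\sigma$ on $J$ and $U$ is nondecreasing on $J$, then $\lambda(t_0)\ge\lambda_\sigma$.

\smallskip
\noindent Moreover, for every $k$, if $t^*=T$ then $d(t)\to0$ as $t\to T$.
\end{proposition}

\subsection{Local estimates.}
Let $R=R(t)\le1$ satisfy $R\dot R=-b$, where $b\in\{0,6\}$. Set $ds=R^{-2}dt$, $\nu=\lambda/R$, $r=|y|$ and
$$w(y,s)=R^\alpha v(\xi+Ry,t)=Q_\nu+\phi .$$
Then $\|\nabla\phi\|_2\le C\delta$. For $Rr\le d/2$ we have
\be{eqw}
w_s=\tilde G-b\Lambda w+W\cdot\nabla w,\qquad\tilde G:=\Delta w+w^p=L_\nu\phi+\cR,
\ee
where $W=R(\dot\xi-V(\xi+Ry))$, and $\cR\ge0$ by convexity. With $W_0=W(0,s)$, \eqref{mod} gives
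\be{W}
|\nu_s|+|W_0|\le C\big(\nu+\|\tilde G\|_{L^2(B_\nu)}\big),\qquad|\nabla W|\le CR^2.
\ee
Let $\zeta_0=\eta(4r)$, $\zeta=\zeta_0^{k+1}$ and
$$\cG=\|\zeta\tilde G\|_2,\qquad\cN=\|Q_\nu\|_{L^2(B_1)}+\|\phi\|_{L^1(B_{1/2})},\qquad\cH=\int\zeta^2e(w)-E_0 .$$

\begin{lemma}\label{lemLoc}
If $R\le d/2$ and $\nu\le1/4$, then, for every $\eps>0$,
\begin{gather}
\|\zeta\phi\|_{H^2}+\|Q_\nu^{p-1}\zeta\phi\|_2\le C(\cG+\cN),\label{ell}\\
\cH_s\le-\tfrac12\cG^2+C\cN^2,\qquad|\cH|\le\eps\cG^2+C_\eps\cN^2.\label{locen}
\end{gather}
\end{lemma}

\begin{proof}
Let $I_0=\|\zeta_0^{k-1}\phi\|_2$, $I_1=\|\zeta_0^k\nabla\phi\|_2$ and $I_2=\|\zeta\phi\|_{H^2}$. An integration by parts gives $I_1^2\le CI_0(I_0+I_1+I_2)$, and \eqref{interp} gives $I_0\le C(I_0+I_1)^{k/(k+2)}\cN^{2/(k+2)}$. Hence
\be{I01}
I_0+I_1\le\eps I_2+C_\eps\cN .
\ee
We have
$$L_\nu(\zeta\phi)=\zeta\tilde G-\zeta\cR+2\nabla\zeta\cdot\nabla\phi+\phi\Delta\zeta,\qquad\cR\le\eps Q_\nu^{p-1}|\phi|+C_\eps|\phi|^p .$$
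By the inequalities of Sobolev and H\"older,
$$\|\zeta|\phi|^p\|_2\le C\|\nabla(\zeta|\phi|^p)\|_{2k/(k+2)}\le C\|\phi\|_{p+1}^{p-1}(I_0+I_1+I_2).$$
So \eqref{ell} follows from Lemma~\ref{lemH2}, rescaled by $\nu$, together with \eqref{I01}.

Set $I_*=I_0+I_1+\cN$. Then $\nu+\nu^\alpha\le CI_*$ and $I_*\le\eps\cG+C_\eps\cN$. By \eqref{eqw}, $w_s=\tilde G+W_0\cdot\nabla w+f$ with $|f|\le C(w+r|\nabla w|)$. Therefore
$$\cH_s=-\int(\tilde G+f)\big(\zeta^2\tilde G+\nabla\zeta^2\cdot\nabla w\big)-\int e(w)\,W_0\cdot\nabla\zeta^2 .$$
Each of $\|\zeta f\|_2$, $\|\nabla\zeta\cdot\nabla w\|_2$ and $\int|e(w)||\nabla\zeta^2|$ is at most $CI_*$. By \eqref{W}, we get $\cH_s\le-\cG^2+CI_*(\cG+I_*)$.

Finally, expand $e(Q_\nu+\phi)$. We have $\int\zeta^2e(Q_\nu)=E_0+O(\nu^{2\alpha})$. The linear term equals $-\int\phi\nabla\zeta^2\cdot\nabla Q_\nu=O(\nu^\alpha I_0)$, and the rest is $O(I_1^2+\|\zeta\phi\|_{p+1}^2)$. Thus $|\cH|\le CI_*^2$, and \eqref{locen} follows.
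\end{proof}

We next test the equation with the scaling mode. Let
$$\Gamma=\frac{r^2-\nu^2}{(r^2+\nu^2)^{k/2}},\quad\hbox{so that}\quad\nu\partial_\nu Q_\nu=-\Lambda Q_\nu=\alpha\gamma\nu^\alpha\Gamma,\quad L_\nu\Gamma=0.$$
Let $\chi\in C^{1,1}$ be radial, with $0\le\chi\le1$ and with support in the region where \eqref{eqw} holds. Set
$$m(\nu)=\alpha\gamma\nu^\alpha\int\chi\Gamma^2,\qquad\cY=F(\nu)+\int\phi\chi\Gamma,$$
where $F$ is a primitive of $m(\nu)/\nu=\int\partial_\nu Q_\nu\,\chi\Gamma$. Since $\int\nabla Q_\nu\,\chi\Gamma=0$, equation \eqref{eqw} gives
\be{key}
\begin{aligned}
\cY_s={}&bm+\int\phi\,\cK+\int\cR\chi\Gamma+\int(W-W_0)\cdot\nabla Q_\nu\,\chi\Gamma\\
&+\int\phi\big(\nu_s\chi\partial_\nu\Gamma-\dv(W\chi\Gamma)\big),
\end{aligned}
\ee
where
$$\cK=2\nabla\chi\cdot\nabla\Gamma+\Gamma\Delta\chi+b\,(y\cdot\nabla+k-\alpha)(\chi\Gamma).$$
Outside $B_\nu$ we have $\Gamma\ge0$. In $B_\nu$ we have $|\phi|\le CQ_\nu$ by \eqref{point}, hence $\cR\le CQ_\nu^{p-2}\phi^2$. Therefore
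\be{Rsign}
\int\cR\chi\Gamma\ge-C\nu^{-\alpha-2}\int_{B_\nu}\phi^2 .
\ee

\subsection{Proof of Proposition~\ref{propScale} for $k\le5$.}
It suffices to prove (i): the function $d$ has a limit at $t^*$ by \eqref{hold}, and $\lambda\to0$ if $t^*=T$. By \eqref{hold} we may also assume $t_0\ge\lambda_0^2$.

\smallskip
{\bf Step 1.} {\it Similarity variables.}
Take $b=6$, $R=(12(t_0-t))^{1/2}=e^{-6s}$ and $\chi=(1-r^2)_+^4$. For $k=3,4,5$ we have, respectively,
$$m\asymp\nu^{1/2},\qquad m\asymp\nu|\log\nu|,\qquad m\asymp\nu^{1/2}.$$
We may thus choose $F(0)=0$. We consider times when $\nu\le\nu_0$, where $\nu_0$ is small and depends only on $n,p$. The symbol $o(1)$ refers to $\nu\to0$. Set
$$P=\int_{r>\sqrt\nu}w\,r^{2-k}(1-r^2)_+^2,\qquad\cM=m+P .$$

The solution $u$ dominates the solution of the Dirichlet heat equation with data $u_0$. By Harnack's inequality, $u\ge c_\sigma>0$ on $B_{1/4}(e_1)\cap\{h\ge\sigma/8\}$ for $t\in I$ with $t\ge\lambda_0^2/2$. Here $c_\sigma$ is independent of $g$ and $a_0$. Using \eqref{hold} and $\alpha<2$, we find $s_0$, also independent of $g$ and $a_0$, such that
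\be{pos}
R\le d/2,\qquad\cM\ge c_\sigma'R^\alpha\ge R^2\qquad\hbox{for }s\ge s_0 .
\ee
By H\"older's inequality, $\int_{r<\sqrt\nu}w\le C\nu=o(m)$. Since also $\nu^\alpha\le Cm$, we get
$$\cN+\int|\phi|(1-r^2)_+^2\le C\cM .$$
As $r^{2-k}\in L^{2k/(k+2)}(B_1)$, we have $\cM\le o(1)+C\delta$. Finally, \eqref{ell} and the embedding $H^2\subset L^{10}$ yield
\begin{gather}
\int|\phi|r^{1-k}(1-r^2)^2_+\le C(\cG+\cM),\label{sing1}\\
\int_{r<\sqrt\nu}|\phi|r^{2-k}\le C\nu^{3/4}(\cG+\cM)\le C\nu^{1/4}(\cG^2+\cM).\label{sing2}
\end{gather}

{\bf Step 2.} {\it Use of positivity.}
Note that $|\partial_\nu\Gamma|+|\nabla\Gamma|\le Cr^{1-k}$. By \eqref{W}, \eqref{ell} and \eqref{Rsign}--\eqref{sing1}, the sum of the last three integrals in \eqref{key} is at least $-C(\cG^2+\cM^2)$.

We have $|\cK|\le Cr^{2-k}$. For $\sqrt\nu<r<1$ we have $\cK=r^{2-k}\big(B+O(\nu(1-r^2)^2)\big)$, where
$$\begin{aligned}
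B&=\chi''+\frac{3-k}r\chi'+6r\chi'+3(6-k)\chi\\
&=(1-r^2)^2\big[48r^4-8(4-k)(1-r^2)+3(6-k)(1-r^2)^2\big].
\end{aligned}$$
The bracket is positive on $[0,1]$. This is clear for $k=4,5$, and for $k=3$ it equals $57r^4-10r^2+1$. Hence $\int_{r>\sqrt\nu}w\cK\ge cP$.

Let $\kappa=1,\frac12,0$ for $k=3,4,5$, respectively. For $r>\sqrt\nu$ we have $Q_\nu=(1+o(1))\gamma\nu^\alpha r^{2-k}$, and direct integration gives
\be{ratios}
\frac1m\int_{r>\sqrt\nu}Q_\nu\cK\to6\kappa,\qquad\frac1m\int_{r>\sqrt\nu}Q_\nu\chi\Gamma\to\frac\kappa\alpha\le\lim_{\nu\to0}\frac Fm .
\ee
Here we used $\int_0^1B\,dr=3\int_0^1\chi\,dr$ for $k=3$, and $B(0)=6$ for $k=4$. The last limit equals $2,1,2$, respectively. We now write $\phi=w-Q_\nu$ for $r>\sqrt\nu$ and use \eqref{sing2} for $r<\sqrt\nu$. It follows that
$$\cY_s\ge cP+6(1-\kappa)m-o(1)\cM-C(\cG^2+\cM^2),$$
$$-o(1)(\cG^2+\cM)\le\cY\le C(\cG^2+\cM).$$
Also, \eqref{eqw} and $\int_{B_\nu}w^p\ge c\nu^\alpha$ imply
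$$\frac d{ds}\int w\chi\ge c\nu^\alpha-C(1+|W_0|)(P+\nu).$$
Recall that $\nu^\alpha\asymp m$ if $k=3$. So, for a small fixed $\eps_0>0$, we have in all three cases
\be{Ygrow}
\frac d{ds}\Big(\cY+\eps_0\int w\chi\Big)\ge c\cM-C(\cG^2+\cM^2).
\ee

{\bf Step 3.} {\it Conclusion.}
Let $\cL=\cY+\eps_0\int w\chi-C_1\cH$ with $C_1$ large. Then $|\cL|\le C$. If $\nu_0$ and $\delta$ are small, so is $\cM$. Hence \eqref{locen}, \eqref{Ygrow} and the bounds on $\cY$ give
$$\cL_s\ge c_1(\cG^2+\cM),\qquad-\frac{c_1}{12}(\cG^2+\cM)\le\cL\le C(\cG^2+\cM),$$
with $c_1=c_1(n,p)>0$. Assume that $\nu\le\nu_0$ on $[s_0,\bar s]$. On this interval, by \eqref{pos},
$$\cL_s\ge\max\big\{-12\cL,\ c\cL,\ c_1c_\sigma'e^{-6\alpha s}\big\}.$$
The first and third bounds give
$$\cL(s+1)\ge-Ce^{-12(s-s_0)}+c_1c_\sigma'e^{-6\alpha(s+1)},\qquad s_0\le s\le\bar s-1.$$
Since $\alpha<2$, the right-hand side is positive for some $s$ independent of $g$ and $a_0$. From then on $\cL$ grows exponentially. As $|\cL|\le C$, we conclude that $\bar s<s_1$ for some $s_1$ independent of $g$ and $a_0$. So $\lambda>\nu_0R$ at some $s\in[s_0,s_1]$. By \eqref{hold},
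$$\lambda(t_0)\ge(\nu_0-C\delta)R\ge\tfrac12\nu_0e^{-6s_1},$$
which proves (i). \qed

\subsection{Proof of Proposition~\ref{propScale} for $k\ge6$.}
We consider times when $d\ge\sigma$ and $\lambda$ is small, and we write $\phi=u(\xi+\cdot,t)-Q_\lambda$. Lemma~\ref{lemLoc} with a constant $R\in[4\lambda,\sigma/2]$ and Rellich's inequality give, in the original scale,
\be{rellich}
\|G\|^2_{L^2(B_{R/4}(\xi))}+\|r^{-2}\phi\|^2_{L^2(B_{R/4})}\le CR^{-2}(\cG^2+\cN^2).
\ee
Here
\be{GN}
\cG\le RD,\qquad\cN\le CR^{-1}\big(\lambda+\|\phi\|_{L^2(B_R)}\big).
\ee
In particular, $\|r^{-2}\phi\|_{L^2(B_{\sigma/8})}\le C_\sigma D$.

\smallskip
{\bf Step 1.} {\it A differential inequality for $\log\lambda$.}
We use \eqref{key} with $b=0$, $R=1$ and $\chi=(1-(r/r_0)^{k-2})_+^2$, where $r_0\le\sigma/8$. The constants $C_\sigma$ do not depend on $r_0$, and $o(1)$ refers to $\lambda\to0$ for fixed $r_0$. We have $m=m_0\lambda^{2-\alpha}(1+O(\lambda^2r_0^{-2}))$ with $m_0>0$.

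The kernel $\cK$ is bounded by $C(r_0)r^{-2}$. As $\lambda\to0$ it converges in $L^{2k/(k+2)}$ to $r_0^{4-2k}\Delta(r^{k-2})\mathbf 1_{B_{r_0}}\ge0$. Since $\phi\ge-Q_\lambda$, we get $\int\phi\cK\ge-o(1)$.

Next, $W-W_0=-j\xi_1^{-2}y_1e_1+O(r^2)$ and $\alpha\gamma\lambda^\alpha\int Q_\lambda\Gamma=\|Q_\lambda\|_2^2>0$. Hence
$$\int(W-W_0)\cdot\nabla Q_\lambda\,\chi\Gamma=\frac j{k\xi_1^2}\Big(m+\alpha\int Q_\lambda\Gamma\Big)+o(m)\ge\frac m{2k}.$$
For the remaining terms we use \eqref{W}, \eqref{Rsign}, the Cauchy--Schwarz inequality and the bounds
$$\|(\lambda+r)^{3-k}\|_{L^2(B_{r_0})}\le Cm|\log\lambda|^{1/2},\qquad\|(\lambda+r)^{4-k}\|_{L^2(B_{r_0})}\le Cr_0m,$$
valid for small $\lambda$. Setting $D_0=\lambda+\|G\|_{L^2(B_\lambda(\xi))}+\|r^{-2}\phi\|_{L^2(B_\lambda)}\le C_\sigma D$, we obtain
$$\dot\cY/m\ge c-C_\sigma r_0D-C_\sigma|\log\lambda|^{1/2}D_0D .$$

We have $|\int\phi\chi\Gamma|\le C_\sigma r_0Dm$. By Hardy's inequality, this integral is also bounded by $C\delta m$ if $k\ge7$, and by $C\delta|\log\lambda|^{1/2}$ if $k=6$. If $k=6$, choose $F=m_0\log\lambda+o(1)$ and set $\cZ=\cY/m_0$. If $k\ge7$, then $(2-\alpha)\cY\asymp m$ and we set $\cZ=(2-\alpha)^{-1}\log((2-\alpha)\cY/m_0)$. In both cases
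\begin{gather}
|\cZ-\log\lambda|\le\min\big\{C|\log\lambda|^{1/2},\ C_\sigma r_0D+o(1)\big\},\label{Z1}\\
\dot\cZ\ge c-C_\sigma r_0D-C_\sigma|\log\lambda|^{1/2}D_0D .\label{Z2}
\end{gather}
In particular, $\frac d{dt}|\cZ|^{1/2}\le C_\sigma D^2$. By \eqref{small}, on any interval where $d\ge\sigma$ and $\lambda$ is small,
\be{osg}
|\log\lambda(t)|^{1/2}\le|\log\lambda(t')|^{1/2}+C_\sigma,\qquad t'<t .
\ee
Thus $\lambda$ cannot tend to $0$ while $d\ge\sigma$. This proves the last assertion of the proposition.

\smallskip
{\bf Step 2.} {\it Smallness of $D_0$.}
Let $J$ be as in (ii) and assume that $\bar\lambda=\lambda(t_0)$ is small. The monotonicity of $U$, \eqref{point} and \eqref{osg} give $\bar\lambda^2\le\lambda\le C\bar\lambda$ on $J$. Choose $t'$ in the first third of $J$ and $t''$ in the last third, with $D\le C_\sigma$ at both times. Set
$$\Theta(R)=\int_{t'}^{t''}\Big(\|G\|^2_{L^2(B_R(\xi))}+\|r^{-2}\phi\|^2_{L^2(B_R)}\Big)dt,$$
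so that $\Theta(\sigma/8)\le C_\sigma$. Let $\bar\lambda^{1/3}\le R\le\bar\lambda^{1/9}$. By \eqref{locen} and \eqref{GN}, $|\cH|\le C_\sigma R^2$ at $t'$ and $t''$. Integrating \eqref{locen} and using \eqref{rellich} and \eqref{GN}, we get
$$\Theta(R/4)\le C_\sigma R^2+CR^{-4}\int_{t'}^{t''}\|\phi\|^2_{L^2(B_R)}dt .$$
Averaging over $[R_1,R_2]$ with respect to $dR/R$ yields
$$\Theta(R_1/4)\le C_\sigma R_2^2+\frac{C\,\Theta(R_2)}{\log(R_2/R_1)} .$$
We apply this first with $(R_1,R_2)=(4\bar\lambda^{1/6},\bar\lambda^{1/9})$ and then with $(\bar\lambda^{1/3},\bar\lambda^{1/6})$. It follows that $\int_{t'}^{t''}D_0^2\,dt\le C_\sigma|\log\bar\lambda|^{-2}$.

\smallskip
{\bf Step 3.} {\it Conclusion.}
By Step~2, the integral over $[t',t'']$ of the last term in \eqref{Z2} is $o(1)$. We choose first $r_0$ and then $\bar\lambda$ small. Then \eqref{Z1} and \eqref{Z2} give $\log\lambda(t'')-\log\lambda(t')\ge c\sigma$.

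At $t'$ and $t''$ we have $\|\psi\|_{L^2(B_H)}\le C_\sigma H^2\lambda$ for each fixed $H$. Together with \eqref{point}, this shows that $\lambda^\alpha U=Q(0)+o(1)$ at these times. Hence $U(t'')<U(t')$ if $\bar\lambda$ is below a threshold depending only on $\sigma$. This contradiction proves (ii). \qed

\section{Proof of Theorems~\ref{thmOsc} and \ref{thmFast}}\label{SecProof}

We fix $\delta$ so small that the previous results hold and that the factor $o_\delta(1)$ in \eqref{motion} is at most $1/200$. By \eqref{small} and \eqref{point}, we may also assume
\be{Ud}
U\ge(d/4)^{-\alpha}\qquad\hbox{on }I.
\ee

{\bf Step 1.} {\it Ridges and valleys.}
For $i\ge0$ set
$$\Delta_i=2^{-i-2}\delta^2,\quad\tau_0=0,\quad\tau_{i+1}=\tau_i+\Delta_i,\quad c_i=\tau_i+\Delta_i/2,\quad A_i=[c_i,c_{i+1}].$$
Thus $\tau_i\to\delta^2/2$. Choose depths $\sigma_i>0$ such that
\be{sigma}
\sigma_i\le\Delta_i^{i+4},\qquad\sigma_{i+1}\le\sigma_i/100,\qquad\sigma_i^{-\alpha}\ge\Phi(4/\Delta_i).
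\ee
(For Theorem~\ref{thmOsc} alone, any $\Phi$ will do.) Let $\vartheta(x)=1-\eta(x+1)$. For $\theta=(\theta_i)_{i\ge0}$ with $|\theta_i|\le1/2$, define
$$g(\tau)=\sum_{i\ge0}\sigma_i\Big[(1+\theta_i)\,\vartheta\Big(\frac{4(\tau-\tau_i)}{\Delta_i}-3\Big)-\vartheta\Big(\frac{4(\tau-\tau_i)}{\Delta_i}\Big)\Big].$$
On $[\tau_i,\tau_{i+1}]$ the function $g$ descends by $\sigma_i$, is constant for $|\tau-c_i|\le\Delta_i/4$, and then rises to $g(\tau_{i+1})=g(\tau_i)+\theta_i\sigma_i$. On this interval $|g^{(m)}|\le C_m\sigma_i\Delta_i^{-m}$ for $m\ge1$. Hence $g$ is smooth and admissible, and it depends continuously on $\theta$ in the product topology. By decreasing the $\sigma_i$, we can place $g$ in any $C^\infty$-neighborhood of $0$. Note that $\int_{\tau_i}^\infty|g'|\le3\sigma_i$.

Take $d_0=\sigma_0/10$. By \eqref{motion} we have $\xi_k\ge\sigma_0/20$ on $I$. Since $g\le0$ on $(-\infty,c_0]$,
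\be{start}
d(t)\ge\sigma_0/20\qquad\hbox{whenever }\tau(t)\le c_0 .
\ee
Choose an increasing sequence $N_i\to\infty$ with $N_i>C\lambda_{\sigma_i/2}^{-\alpha}$, where $C$ is the constant in \eqref{point} and $\lambda_\sigma$ is given by Proposition~\ref{propScale}. Now let $M_i>N_i$ be arbitrary, and choose $\eps_i>0$ such that
\be{epsi}
\eps_i\le\sigma_{i+1}/100,\qquad\eps_i^{-\alpha}>M_{i+1}+1,\qquad i\ge0 .
\ee
The remaining parameters $\pi=(a_0,\theta)$ range over the compact convex set $\Pi=[-\delta,\delta]\times[-\frac12,\frac12]^{\mathbb N}$. Define
$$\mu_i(\pi)=\inf_{t\in I}\big[d(t)+\dist(\tau(t),A_i)\big].$$
We look for $\pi$ such that $\mu_i(\pi)=\eps_i$ for all $i$.

\smallskip
{\bf Step 2.} {\it Continuity.}
Set
$$f_i=(\mu_i-\eps_i)\prod_{l<i}\mu_l,\qquad f_*=\begin{cases}a(t^*)\inf_Id&\hbox{if }t^*<T,\\0&\hbox{if }t^*=T.\end{cases}$$
We claim that these functions are continuous on $\Pi$. After pulling the problem back to $\Omega_0$, we see that the solution depends continuously on $\pi$ in $C^1$, on compact subintervals of $[0,T)$. So do $\lambda$, $\xi$ and $a$. If $t^*<T$ at $\pi$, then $t^*$ is continuous at $\pi$ by the last assertion of Proposition~\ref{propTrap}, and the claim follows at $\pi$.

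Assume that $t^*=T$ at $\pi$. Then $d\to0$ by Proposition~\ref{propScale}, and $\tau(t)$ has a limit $\tau^*$. For every $s<T$ we have $t^*(\pi')>s$ if $\pi'$ is close to $\pi$. So $f_*$ is continuous at $\pi$, and each $\mu_i$ is upper semicontinuous there.

Suppose in addition that $\mu_l(\pi)>0$ for all $l<i$. Then $\tau^*\notin A_l$ for $l<i$, and \eqref{start} gives
\be{taustar}
\tau^*>c_i .
\ee
For the parameter $\pi'$ and $t\ge s$, \eqref{back} yields
$$\dist(\tau(t),A_i)\ge\big(\tau(s)-d(s)-c_{i+1}\big)_+ .$$
As $\pi'\to\pi$ and then $s\to T$, the right-hand side tends to $\dist(\tau^*,A_i)\ge\mu_i(\pi)$. Hence $\mu_i$ is continuous at $\pi$. The same holds for $\mu_l$, $l<i$, and thus for $f_i$. Finally, if $\mu_l(\pi)=0$ for some $l<i$, take the smallest such $l$. Then $\mu_l$ is continuous at $\pi$ and the other factors of $f_i$ are bounded, so $f_i$ is again continuous at $\pi$.

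\smallskip
{\bf Step 3.} {\it Choice of the parameters.}
Consider the map $a_0\mapsto a_0-f_*$, $\theta_i\mapsto\theta_i+f_i$, followed by the projection of each coordinate onto its interval. By the Schauder--Tychonoff theorem it has a fixed point in $\Pi$, which we fix from now on. If $a_0=\pm\delta$, then $t^*=0$ and $f_*=a_0d_0$, which is not compatible with a fixed point. So $|a_0|<\delta$ and $f_*=0$, whence
\be{alt}
t^*=T\qquad\hbox{or}\qquad t^*=\delta^2.
\ee
Moreover, if $\mu_l>0$ for all $l<i$, then
\be{faces}
\mu_i<\eps_i\ \Longrightarrow\ \theta_i=-\tfrac12,\qquad\quad\mu_i>\eps_i\ \Longrightarrow\ \theta_i=\tfrac12 .
\ee

We prove the following statement by induction:
$$\begin{aligned}&\mu_l=\eps_l\hbox{ for all $l<i$, there is a first time $s_i\in I$}\\
&\hbox{with $\tau(s_i)=\tau_i$, and }d(s_i)\le\sigma_i/10.\end{aligned}\leqno({\rm H}_i)$$
It holds for $i=0$, with $s_0=0$. Assume $({\rm H}_i)$. By \eqref{motion},
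\be{level}
|\xi_k(t)-g(\tau_i)|\le\sigma_i/8,\quad|\tau(t)-\tau_i-(t-s_i)|\le\sigma_i,\qquad t\in I,\ t\ge s_i .
\ee
If $\theta_i=-1/2$, then $g\le g(\tau_i)-\sigma_i/2+3\sigma_{i+1}$ on $[c_i-\Delta_i/4,\infty)$. So $d\ge\sigma_i/4$ whenever $\tau(t)\ge c_i-\Delta_i/4$, and therefore $\mu_i\ge\sigma_i/4>\eps_i$. In view of \eqref{faces}, we have $\mu_i\ge\eps_i>0$ whatever the value of $\theta_i$.

It follows that $s_{i+1}$ exists. Indeed, if $t^*=T$, then $\tau^*>c_{i+1}$ by \eqref{taustar}. Otherwise $\tau(t^*)\ge\delta^2-\sigma_0>\tau_{i+1}$ by \eqref{alt} and \eqref{motion}. Since $d(s_{i+1})>0$, \eqref{level} gives $\theta_i\le1/8$. So $\mu_i=\eps_i$ by \eqref{faces}, and there is $t_i^+\in I$ with
\be{peak}
d(t_i^+)+\dist(\tau(t_i^+),A_i)<2\eps_i .
\ee
On the $2\eps_i$-neighborhood of $A_i$, the function $g$ is nondecreasing to the left of $\tau_{i+1}$ and nonincreasing to the right. Hence $H:=g(\tau_{i+1})-g(\tau(t_i^+))\ge0$, and
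$$d(s_{i+1})=d(t_i^+)+\xi_k(s_{i+1})-\xi_k(t_i^+)-H .$$
By \eqref{motion},
$$|\xi_k(s_{i+1})-\xi_k(t_i^+)|\le\frac1{200}\begin{cases}d(t_i^+)+H+3\sigma_{i+1}&\hbox{if }t_i^+\le s_{i+1},\\ d(s_{i+1})+3\sigma_{i+1}&\hbox{if }t_i^+>s_{i+1}.\end{cases}$$
In both cases $d(s_{i+1})\le4\eps_i+\sigma_{i+1}/50\le\sigma_{i+1}/10$. This proves $({\rm H}_{i+1})$.

\smallskip
{\bf Step 4.} {\it Blow-up rate and blow-up set.}
The times $s_i$ increase and $d(s_i)\to0$, whereas $d$ is continuous and positive on $I$. Therefore $s_i\to t^*=T<\infty$. Let $t\in[s_i,s_{i+1}]$. By \eqref{level} we have $d(t)\le4\sigma_i$ and $T-t\ge s_{i+2}-s_{i+1}\ge\Delta_i/4$. So \eqref{Ud} and \eqref{sigma} give
$$U(t)\ge\sigma_i^{-\alpha}\ge\Phi\big(1/(T-t)\big).$$
This is Theorem~\ref{thmFast}(i). The $H^1$ bound follows from \eqref{small} and, near the axis, from \eqref{point}. By \eqref{hold}, $\xi(t)$ converges to a point $\xi^*$, and $h(\xi^*)=0$. By \eqref{dec} and \eqref{point}, the blow-up set is the sphere in $\partial\Omega_g$ which corresponds to $\xi^*$. This proves Theorem~\ref{thmFast}(iii).

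\smallskip
{\bf Step 5.} {\it Oscillation.}
Let $t_i^-$ be the first time when $\tau(t)=c_i$. By \eqref{level},
\be{valley}
\sigma_i/2\le d(t)\le2\sigma_i\qquad\hbox{whenever }|\tau(t)-c_i|\le\Delta_i/4 .
\ee
So \eqref{peak} implies $c_i+\Delta_i/4<\tau(t_i^+)<c_{i+1}-\Delta_{i+1}/4$. Together with \eqref{back}, this gives $t_i^-<t_i^+<t_{i+1}^-$. Also, $U(t_{i-1}^+)>M_i+1$ for $i\ge1$, by \eqref{Ud}, \eqref{epsi} and \eqref{peak}.

Let $k\le5$, that is, $p\in\{5,3,7/3\}$. Then \eqref{valley}, Proposition~\ref{propScale}(i) and the choice of $N_i$ give $U(t_i^-)<N_i$. Set $t_{2i}=t_i^-$ and choose $t_{2i-1}\in(t_{i-1}^+,t_i^-)$ with $U(t_{2i-1})=M_i+1/2$. Then \eqref{osc} holds. This proves Theorem~\ref{thmOsc}, and Theorem~\ref{thmFast}(ii) for $k\le5$.

Let $k\ge6$ and suppose that $U$ is monotone on $[t_{i-1}^+,T)$ for some $i\ge1$. Since $U\to\infty$, it is nondecreasing there. By \eqref{level} and \eqref{valley}, the interval $[t_i^-,t_i^-+\sigma_i/2]$ is contained in $I$, and $d\ge\sigma_i/2$ on it. Proposition~\ref{propScale}(ii) then gives $U(t_i^-)<N_i<U(t_{i-1}^+)$, a contradiction. The proof of Theorem~\ref{thmFast} is complete. \qed

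\end{document}
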